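\documentclass[11pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand \R {{\mathbb R}}
\newcommand \C {{\mathbb C}}
\newcommand \Z {{\mathbb Z}}
\newcommand \T {{\mathbb T}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Limit Theorems for Horocycle Flows: a Short Proof]%
{A Short Proof of the Limit Theorems for Horocycle Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the limit theorems of Bufetov and Forni for horocycle flows on compact hyperbolic surfaces.

On the principal and complementary series, the generator of the flow has an explicit left inverse which takes values in continuous functions and is homogeneous under the geodesic flow. Subtracting the corresponding coboundary from an ergodic integral leaves exactly the Bufetov--Forni cocycle. The same formula gives their finitely-additive H\"older measures on rectifiable arcs.
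\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline of the main results.}

Bufetov and Forni \cite{BF} described the laws of the normalized ergodic integrals of the horocycle flow on a compact hyperbolic surface. If the leading contribution comes from a Laplace eigenvalue below $1/4$, these laws converge to a compactly supported law. If only eigenvalues above $1/4$ contribute, they follow a quasi-periodic family of compactly supported laws. In both cases the limits are expressed through invariant distributions and self-similar H\"older cocycles.

Our proof of these theorems rests on one observation. Let $X$, $U$, $V$ generate the geodesic flow, the stable horocycle flow $\{h_t\}$ and the unstable horocycle flow, and let $\square$ be the Casimir operator. Then
$$
VU=-(X^2+X+\square)\,.
$$
Where $\square$ is positive, the right hand side is a damped oscillator along geodesics, so it can be inverted on bounded functions. Hence $Q:=(VU)^{-1}V$ is a left inverse of $U$, and $Qf$ is a continuous function even when $f$ is not a coboundary. We \emph{define}
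\begin{equation}
\label{eq:beta}
\beta_f(x,T):=\int_0^T f(h_\tau x)\,d\tau-Qf(h_Tx)+Qf(x)\,.
\end{equation}
This cocycle stays at a bounded distance from the ergodic integral, because $Qf$ is bounded. It depends on $f$ only through invariant distributions, because $QU$ is the identity. It is self-similar, because $Q$ is homogeneous under the geodesic flow. The limit theorems follow from these three facts.

\subsection{Historical remarks.}

The proof in \cite{BF} builds on the solution of the cohomological equation, with Sobolev estimates, by Flaminio and Forni \cite{FF}. Arcs are regarded as currents and projected orthogonally onto basic currents, and the cocycles arise as renormalized limits of the projections.

A more elementary method goes back to Ratner \cite{Rat} and Burger \cite{Bu}, and was developed by Str\"ombergsson \cite{St} and Edwards \cite{Ed}. The closest work to ours, and the simplest earlier proof that we know, is that of Ravotti \cite{Rav1}. He derives a differential equation for the horocycle averages of a Casimir eigenfunction and solves it in five spectral regimes. He then estimates the coefficients and the remainders, and sums the estimates over the spectrum for $f\in W^6$. This gives the limit laws at a single time, with a normalization such as a power of $T$. The coefficients are functions depending on $f$, and their factorization through invariant distributions is obtained by comparison with \cite{FF}. Corso and Ravotti \cite{CR} treat circle arcs by the same method.

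Our ingredients come from these papers. The kernel of $Q$ is the Green function of the equation in \cite{Rav1}, and weighted integrals of $Vf$ along geodesics appear in the coefficients of \cite{Rav1}, \cite{Rav2}. Functions of $\square$ are used as bounded intertwining operators in \cite{Bu}, \cite{St}. Lemma~\ref{lemma:invdist} is due to \cite{FF}, and Lemma~\ref{lemma:discrete} follows \cite{Bu}, \cite{Rav1}; we include short proofs of both. Formally, $1-UQ$ is the extremal projector of $\mathfrak{sl}_2$, see \cite{AST}.

What we add is the use of the identity $QU=1$ and of the exact formula \eqref{eq:beta}. One estimate, the bound on $Q$, replaces the solution of the equation in the three positive regimes, the estimates of the remainders and their summation. The same identity gives the factorization of the cocycles and their non-degeneracy, which is needed to normalize by the variance, and it applies to arbitrary rectifiable arcs.

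\subsection{Definitions and notation.}
\label{Definitions}

Let $\Gamma$ be a co-compact lattice in $PSL(2,\R)$ and let $M$ be the associated hyperbolic surface. We give $SM=\Gamma\backslash PSL(2,\R)$ its invariant probability measure, and write $\Vert\cdot\Vert$ for the $L^2$ norm. The vector fields $X$, $U$, $V$ satisfy
$$
[X,U]=U\,,\qquad [X,V]=-V\,,\qquad [U,V]=2X\,.
$$
Their flows $g_t$, $h_t$, $h^V_t$ therefore satisfy
\begin{equation}
\label{eq:commut}
g_t\circ h_\tau=h_{e^{-t}\tau}\circ g_t\,,\qquad g_t\circ h^V_\tau=h^V_{e^{t}\tau}\circ g_t\,.
\end{equation}
In particular, for the ergodic integrals $I_f(x,T):=\int_0^Tf(h_\tau x)\,d\tau$ we have
\begin{equation}
\label{eq:Iscaling}
I_f(g_{-t}x,Te^t)=e^t\,I_{f\circ g_{-t}}(x,T)\,.
\end{equation}
Put $Y=(U+V)/2$ and $\Theta=(U-V)/2$. The Casimir operator is
\begin{equation}
\label{eq:casimir}
\square=-X^2-X-VU=-X^2+X-UV=-X^2-Y^2+\Theta^2\,.
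\end{equation}
Let $W^s$ be the Sobolev space with norm $\Vert f\Vert_s=\Vert(1-X^2-Y^2-\Theta^2)^{s/2}f\Vert$. It embeds in $C^k(SM)$ for $s>k+3/2$. Constants $C_s$ depend only on $s$ and $M$.

We use two groups of classical facts. First, the horocycle flow is uniquely ergodic \cite{Fu} and mixing \cite{Pa}; in particular $h_T$ is ergodic for every $T\neq0$. Second (see \cite{Ba}, \cite{GGP}), there is a splitting into $PSL(2,\R)$-invariant subspaces, orthogonal in every $W^s$,
$$
L^2(SM)=\C\oplus\bigoplus_{\mu>0}H_\mu\oplus\bigoplus_{n\geq1}E_n\,.
$$
Here $\mu$ runs, with multiplicities, over the positive Laplace eigenvalues of $M$, which tend to infinity. The space $H_\mu$ is irreducible and is generated by a real Laplace eigenfunction $u_\mu$, with $\Theta u_\mu=0$. On $H_\mu$ we have $\square=\mu$, and $\Theta$ has the simple eigenvalues $in$, $n\in\Z$. This space belongs to the \emph{complementary series} if $\mu<1/4$ and to the \emph{principal series} otherwise. On $E_n$ (\emph{discrete series}) we have $\square=n-n^2$.

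We write $f_\mu$ for the component of $f$ in $H_\mu$, and $W^s_+$ for $W^s\cap\bigoplus_{\mu>0}H_\mu$. A bounded function $m(\mu)$ defines an operator $m(\square)$ on $W^s_+$, of norm at most $\sup|m|$, which commutes with the group action. We set
$$
\nu:=\sqrt{1-4\mu}\in[0,1)\ \text{ if }\mu\leq 1/4\,,\qquad
\nu:=-i\upsilon_\mu\,,\ \ \upsilon_\mu:=\sqrt{4\mu-1}\ \text{ if }\mu>1/4\,.
$$

An \emph{invariant distribution} on $H_\mu$ is a continuous linear functional $D$ on $C^\infty(H_\mu):=C^\infty(SM)\cap H_\mu$ such that $D\circ U=0$.

\begin{lemma}
\label{lemma:invdist}
The map $D\mapsto(D(u_\mu),D(Xu_\mu))$ is an isomorphism from the space of invariant distributions on $H_\mu$ onto $\C^2$.
\end{lemma}

The proof is in \S\S~\ref{invdist}. Since $XU=U(X+1)$, the map $D\mapsto D\circ X$ preserves invariant distributions. By \eqref{eq:casimir}, it acts on $\C^2$ as $(a,b)\mapsto(b,b-\mu a)$.

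For $\mu\neq1/4$, let $D^\pm_\mu$ correspond to $(1,\frac{1\pm\nu}2)$. For $\mu=1/4$, let $D^+_\mu$ and $D^-_\mu$ correspond to $(1,\frac12)$ and $(0,\frac12)$. Then
\begin{equation}
\label{eq:eigen}
D^\pm_\mu\circ X=\tfrac{1\pm\nu}2\,D^\pm_\mu\,,\quad\text{except that}\quad
D^-_{1/4}\circ X=\tfrac12(D^+_{1/4}+D^-_{1/4})\,.
\end{equation}
Up to normalization, this is the basis used in \cite{BF}. A dual pair $f^\pm_\mu\in C^\infty(H_\mu)$ is given for $\mu\neq1/4$ by
$$
f^\pm_\mu:=P^\pm_\mu u_\mu\,,\qquad P^\pm_\mu:=\frac12\pm\frac{2X-1}{2\nu}\,,
$$
and for $\mu=1/4$ by $f^+_\mu:=u_\mu$ and $f^-_\mu:=(2X-1)u_\mu$. Thus every invariant distribution on $H_\mu$ can be written as
\begin{equation}
\label{eq:dual}
D=D(f^+_\mu)\,D^+_\mu+D(f^-_\mu)\,D^-_\mu\,.
\end{equation}
For a general function $f$, the symbol $D^\pm_\mu(f)$ means $D^\pm_\mu(f_\mu)$.

\subsection{The left inverse and H\"older cocycles.}

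For $t\geq0$ let
$$
k_t(\mu):=e^{-t/2}\int_0^t\cosh(\nu\tau/2)\,d\tau\,.
$$
This is the (real) solution of $k''+k'+\mu k=0$ with $k(0)=0$ and $k'(0)=1$.

\begin{theorem}
\label{thm:inverse}
For every $s>5/2$, the formula
\begin{equation}
\label{eq:Q}
Qf:=-\int_0^\infty\bigl(k_t(\square)Vf\bigr)\circ g_{-t}\,dt
\end{equation}
defines a bounded operator $Q:W^s_+\to C(SM)$. For all smooth $f\in W^s_+$ and all $t\in\R$,
$$
QUf=f\qquad\text{and}\qquad (Qf)\circ g_{-t}=e^t\,Q(f\circ g_{-t})\,.
$$
\end{theorem}

For $f\in W^s_+$ we define $\beta_f$ by \eqref{eq:beta}. For any other $f\in W^s$ we first project onto $W^s_+$. Let $\beta^\pm_\mu:=\beta_{f^\pm_\mu}$, and let $\beta_\mu$ be the column vector with entries $\beta^+_\mu$, $\beta^-_\mu$. Put
$$
A_\mu(t):=\begin{pmatrix}e^{\frac{1-\nu}2t}&0\\0&e^{\frac{1+\nu}2t}\end{pmatrix}\quad(\mu\neq1/4)\,,\qquad
A_{1/4}(t):=e^{\frac t2}\begin{pmatrix}1&-\frac t2\\0&1\end{pmatrix}.
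$$
For $L>0$ let $\omega^\pm_\mu(L):=L^{\frac{1\mp\re\nu}2}$, except that $\omega^+_{1/4}(L):=L^{\frac12}(1+|\log L|)$. Set $\omega^\pm_\mu(0):=0$.

\begin{theorem}
\label{thm:cocycle}
For every $\mu>0$, all $x\in SM$ and all $S,T,t\in\R$, the continuous functions $\beta^\pm_\mu$ satisfy:
\begin{enumerate}
\item (Cocycle property) $\beta_\mu(x,S+T)=\beta_\mu(x,S)+\beta_\mu(h_Sx,T)$;
\item (Geodesic scaling) $\beta_\mu(g_{-t}x,Te^t)=A_\mu(t)\,\beta_\mu(x,T)$;
\item (H\"older property) $|\beta^\pm_\mu(x,T)|\leq C_\mu\,\omega^\pm_\mu(|T|)$;
\item (Orthogonality) $\beta^\pm_\mu(\cdot,T)\in H_\mu$;
\item (Non-degeneracy) $\beta^+_\mu(\cdot,T)$ and $\beta^-_\mu(\cdot,T)$ are linearly independent if $T\neq0$.
\end{enumerate}
\end{theorem}

\subsection{Ergodic integrals and limit distributions.}

\begin{theorem}
\label{thm:approximation}
Let $s>5/2$. The distributions $D^\pm_\mu$ extend continuously to $W^s$. For $f\in W^s$,
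\begin{equation}
\label{eq:expansion}
\beta_f=\sum_{\mu>0}\bigl(D^+_\mu(f)\beta^+_\mu+D^-_\mu(f)\beta^-_\mu\bigr)\,,
\end{equation}
uniformly on compact subsets of $SM\times\R$. If $f$ has zero average, then
$$
|I_f(x,T)-\beta_f(x,T)|\leq C_s\Vert f\Vert_s(1+\log^+T)\,,\qquad x\in SM,\ T>0\,.
$$
The logarithm can be omitted if $f\in W^s_+$.
\end{theorem}

Let $f\neq0$ be real-valued with zero average. For $L>0$ the function $I_f(\cdot,L)$ is non-zero, since its derivative along $U$ is $f\circ h_L-f$ and $h_L$ is ergodic. Let $\mathfrak M_t(f,T)$ be the law of
$$
I_f(\cdot,Te^t)/\Vert I_f(\cdot,Te^t)\Vert\,.
$$
We compare laws in the L\'evy--Prohorov metric $d_{LP}\leq1$. We only use that $d_{LP}\leq\varepsilon$ for the laws of two random variables which differ by at most $\varepsilon$ outside a set of measure at most $\varepsilon$.

Let $\mu_f$ be the least $\mu>0$ with $f_\mu\neq0$, and suppose that $\mu_f<1/4$. Put
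$$
\sigma:=\frac{1+\sqrt{1-4\mu_f}}2\,,\qquad \beta^{cp}_f:=\sum_{\mu=\mu_f}D^-_\mu(f)\,\beta^-_\mu\,,
$$
where the sum is over all components with parameter $\mu_f$. Let $P_{cp}(f,T)$ be the law of $\beta^{cp}_f(\cdot,T)/\Vert\beta^{cp}_f(\cdot,T)\Vert$.

\begin{theorem}
\label{thm:compl}
There is $\alpha>0$, depending only on $M$, with the following property. Let $s>7/2$ and let $f\in W^s$ be real-valued with zero average. Assume that $\mu_f<1/4$ and that $D^-_\mu(f)\neq0$ for some component with $\mu=\mu_f$. Then, for all $x\in SM$, $T\in[0,1]$ and $t\geq0$,
\begin{equation}
\label{eq:supcompl}
\bigl|e^{-\sigma t}I_f(x,Te^t)-\beta^{cp}_f(g_tx,T)\bigr|\leq C_s\Vert f\Vert_s\,e^{-\alpha t}\,.
\end{equation}
For $T\in(0,1]$ the number
$$
N:=\Vert\beta^{cp}_f(\cdot,T)\Vert=\Bigl(\sum_{\mu=\mu_f}|D^-_\mu(f)|^2\,\Vert\beta^-_\mu(\cdot,T)\Vert^2\Bigr)^{1/2}
$$
is positive, the law $P_{cp}(f,T)$ has compact support, mean $0$ and variance $1$, and
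\begin{enumerate}
\item $\displaystyle\left|\frac{\Vert I_f(\cdot,Te^t)\Vert}{e^{\sigma t}N}-1\right|\leq C_s\frac{\Vert f\Vert_s}N\,e^{-\alpha t}$;
\item $\displaystyle d_{LP}\bigl(\mathfrak M_t(f,T),P_{cp}(f,T)\bigr)\leq C_s\frac{\Vert f\Vert_s}N\,e^{-\alpha t}$.
\end{enumerate}
\end{theorem}

Now let $f$ be real-valued and supported on the components with $\mu>1/4$. Let $\T^\infty$ be the product of copies of $\R/2\pi\Z$ indexed by these components, and let $\upsilon:=(\upsilon_\mu)$. For $\theta\in\T^\infty$ put
\begin{equation}
\label{eq:betatheta}
\beta(f,\theta,x,T):=\sum_{\mu>1/4}2\re\bigl[e^{i\theta_\mu}D^+_\mu(f)\beta^+_\mu(x,T)\bigr]\,.
\end{equation}
Let $P_{pr}(f,\theta,T)$ be the law of $\beta(f,\theta,\cdot,T)/\Vert\beta(f,\theta,\cdot,T)\Vert$.

\begin{theorem}
\label{thm:principal}
Let $s>7/2$ and let $f\in W^s$ be real-valued and supported on the components with $\mu>1/4$. Assume that $D^+_\mu(f)\neq0$ for some $\mu$. Then there is $v_f>0$ such that, for all $\theta\in\T^\infty$ and $T>0$,
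\begin{equation}
\label{eq:twosided}
v_fT^{1/2}\leq\Vert\beta(f,\theta,\cdot,T)\Vert\leq\Vert\beta(f,\theta,\cdot,T)\Vert_\infty\leq C_s\Vert f\Vert_sT^{1/2}\,.
\end{equation}
Thus the laws $P_{pr}(f,\theta,T)$ are supported in a common compact interval. For all $x\in SM$, $T\in[0,1]$ and $t\geq0$,
\begin{equation}
\label{eq:supprincipal}
\bigl|e^{-t/2}I_f(x,Te^t)-\beta(f,\tfrac{\upsilon t}2,g_tx,T)\bigr|\leq C_s\Vert f\Vert_s\,e^{-t/2}\,.
\end{equation}
For $T\in(0,1]$, with $N:=\Vert\beta(f,\frac{\upsilon t}2,\cdot,T)\Vert$ and $\kappa:=\Vert f\Vert_s/v_f$,
\begin{enumerate}
\item $\displaystyle\left|\frac{\Vert I_f(\cdot,Te^t)\Vert}{e^{t/2}N}-1\right|\leq C_s\frac{\Vert f\Vert_s}N\,e^{-t/2}$;
\item $\displaystyle d_{LP}\bigl(\mathfrak M_t(f,T),P_{pr}(f,\tfrac{\upsilon t}2,T)\bigr)\leq C_s\,\kappa\,\frac{\Vert f\Vert_s}N\,e^{-t/2}$.
\end{enumerate}
The factor $\kappa$ can be omitted if $s>9/2$.
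\end{theorem}

\begin{remark}
These are Theorems 1.4 and 1.5 of \cite{BF}, where $s>11/2$ is assumed. In the 2011 version of that paper, the bounds in items (1) and (2) are printed without the denominator $N$. They cannot hold in that form. Indeed, the left hand side of item (1) depends on $(T,t)$ only through $L=Te^t$. Letting $t\to\infty$ with $L$ fixed would give $\Vert I_f(\cdot,L)\Vert\geq cL^\sigma$, respectively $cL^{1/2}$, for all $L>0$. For small $L$ this contradicts $|I_f(x,L)|\leq L\Vert f\Vert_\infty$.

The printed bounds do hold, uniformly in $T\in[0,1]$, in the form \eqref{eq:supcompl} and \eqref{eq:supprincipal}. Since $g_t$ preserves the measure, these two estimates give the functional limit theorems in $C[0,1]$, with the same bounds in the L\'evy--Prohorov metric.
\end{remark}

\subsection{Finitely-additive measures.}

Let $\hat X$, $\hat U$, $\hat V$ be the $1$-forms dual to $X$, $U$, $V$. For an oriented rectifiable arc $\gamma$ put $|\gamma|_X:=\int_\gamma|\hat X|$, and define $|\gamma|_U$ and $|\gamma|_V$ likewise. The next statement contains Theorems 1.1 and 1.3 of \cite{BF}. It is not needed for the limit theorems.

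\begin{theorem}
\label{thm:arcs}
For every $\mu>0$ there is a pair $\hat\beta_\mu=(\hat\beta^+_\mu,\hat\beta^-_\mu)$ of functions of a rectifiable arc, equal to $\beta_\mu(x,T)$ on the horocycle arc from $x$ to $h_Tx$, such that:
\begin{enumerate}
\item (Additive property) $\hat\beta_\mu(\gamma_1+\gamma_2)=\hat\beta_\mu(\gamma_1)+\hat\beta_\mu(\gamma_2)$;
\item (Geodesic scaling) $\hat\beta_\mu(g_{-t}\gamma)=A_\mu(t)\,\hat\beta_\mu(\gamma)$;
\item (Unstable horocycle invariance) $\hat\beta_\mu(h^V_t\gamma)=\hat\beta_\mu(\gamma)$;
\item (H\"older property) $|\hat\beta^\pm_\mu(\gamma)|\leq C^\pm_\mu\,(1+|\gamma|_X+|\gamma|_U|\gamma|_V)\,\omega^\pm_\mu(|\gamma|_U)$;
\item (Approximation) if $s>7/2$ and $\lambda=\lambda_X\hat X+\lambda_U\hat U+\lambda_V\hat V$ has coefficients in $W^s_+$, then
$$
\Bigl|\int_\gamma\lambda-\sum_{\mu>0}\sum_\pm D^\pm_\mu(\lambda_U)\hat\beta^\pm_\mu(\gamma)\Bigr|\leq C_s\Vert\lambda\Vert_s(1+|\gamma|_X+|\gamma|_V)\,.
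$$
\end{enumerate}
For $s>9/2$ one can take $C^\pm_\mu=C_s/\Vert D^\pm_\mu\Vert_{-s}$, where $\Vert\cdot\Vert_{-s}$ is the dual norm.
\end{theorem}

\subsection{Organization of the paper.}

Section~\ref{sec:cocycles} proves Theorems~\ref{thm:inverse}, \ref{thm:cocycle} and \ref{thm:approximation}. Section~\ref{sec:limit} derives the two limit theorems, and Section~\ref{sec:arcs} treats rectifiable arcs. Section~\ref{sec:technical} contains the proof of Lemma~\ref{lemma:invdist}, the bound for the discrete series and the removal of the factor $\kappa$. We do not discuss the duality and classification theorems of \cite{BF}.

\section{The Left Inverse and Additive Cocycles.}
\label{sec:cocycles}

\subsection{Proof of the inversion theorem (Theorem~\ref{thm:inverse}).}

Since $M$ is compact, $\delta:=\min_{\mu>0}(1-\re\nu)/2$ is positive. For all $\mu>0$ we have $|k_t(\mu)|\leq te^{-\delta t}$. By the Sobolev embedding,
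\begin{equation}
\label{eq:kernel}
\Vert k_t(\square)Vf\Vert_\infty\leq C_s\Vert k_t(\square)Vf\Vert_{s-1}\leq C'_s\,te^{-\delta t}\Vert f\Vert_s\,.
\end{equation}
Composition with $g_{-t}$ preserves the uniform norm. Hence the integral \eqref{eq:Q} converges uniformly and $Q$ is bounded.

By continuity, it suffices to check that $QUf=f$ for $f\in C^\infty(H_\mu)$. Fix $x$ and put $F(t):=f(g_{-t}x)$. By \eqref{eq:casimir} and integration by parts,
$$
QUf(x)=\int_0^\infty k\,(F''-F'+\mu F)\,dt=F(0)+\int_0^\infty(k''+k'+\mu k)\,F\,dt=f(x)\,.
$$
The last identity of the theorem follows from $V(f\circ g_{-t})=e^{-t}(Vf)\circ g_{-t}$, which is a consequence of \eqref{eq:commut}. \qed

\medskip
For $t\geq0$ the map $g_{-t}$ does not expand the directions $X$ and $V$, so we may differentiate \eqref{eq:Q} in these directions. For $f\in W^s_+$ with $s>p+q+5/2$ we obtain
\begin{equation}
\label{eq:derivatives}
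V^pX^qQf=-\int_0^\infty e^{-pt}\bigl(k_t(\square)V^pX^qVf\bigr)\circ g_{-t}\,dt\,.
\end{equation}
As in \eqref{eq:kernel}, this function is continuous and bounded by $C_s\Vert f\Vert_s$.

\subsection{Proof of the cocycle theorem (Theorem~\ref{thm:cocycle}).}
\label{cocycleproof}

The identity $QU=1$ gives $\beta_{Uf}=0$. So for fixed $(x,T)$ the functional $f\mapsto\beta_f(x,T)$ is an invariant distribution on $H_\mu$. By \eqref{eq:dual},
\begin{equation}
\label{eq:factor}
\beta_f=D^+_\mu(f)\beta^+_\mu+D^-_\mu(f)\beta^-_\mu\,,\qquad f\in C^\infty(H_\mu)\,.
\end{equation}

\emph{Cocycle property and orthogonality.} Both can be read off \eqref{eq:beta} and \eqref{eq:Q}, since $H_\mu$ is closed and invariant.

\emph{Geodesic scaling.} By \eqref{eq:Iscaling} and Theorem~\ref{thm:inverse},
$$
\beta_f(g_{-t}x,Te^t)=e^t\,\beta_{f\circ g_{-t}}(x,T)\,.
$$
By \eqref{eq:eigen} we have $D^\pm_\mu(f\circ g_{-t})=e^{-\frac{1\pm\nu}2t}D^\pm_\mu(f)$, except that
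$$
D^-_{1/4}(f\circ g_{-t})=e^{-\frac t2}\bigl(D^-_{1/4}(f)-\tfrac t2D^+_{1/4}(f)\bigr)\,.
$$
It remains to take $f=f^\pm_\mu$ and to expand $\beta_{f\circ g_{-t}}$ by \eqref{eq:factor}.

\emph{H\"older property.} Scaling with $t=\log|T|$ reduces it to the boundedness of $\beta_\mu(\cdot,\pm1)$.

\emph{Non-degeneracy.} Let $f=af^+_\mu+bf^-_\mu$ and suppose that $\beta_f(\cdot,T)=0$. For any $S$, the cocycle property gives
\begin{equation}
\label{eq:swap}
\beta_f(x,S)+\beta_f(h_Sx,T)=\beta_f(x,T)+\beta_f(h_Tx,S)\,.
\end{equation}
Thus the zero-average function $\beta_f(\cdot,S)$ is $h_T$-invariant, and so it vanishes. By \eqref{eq:beta}, this means that $w:=Qf$ solves $Uw=f$.

The distributions $V^pX^qU^rw$ are then all continuous functions: for $r=0$ by \eqref{eq:derivatives}, and for $r\geq1$ because $f$ is smooth. The monomials $V^pX^qU^r$ span the enveloping algebra, so $w\in C^\infty(H_\mu)$. Hence $a=D^+_\mu(Uw)=0$ and $b=D^-_\mu(Uw)=0$. \qed

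\subsection{Proof of the approximation theorem (Theorem~\ref{thm:approximation}).}

For $f\in W^s_+$, formula \eqref{eq:beta} and Theorem~\ref{thm:inverse} give
\begin{equation}
\label{eq:trivial}
|I_f(x,T)-\beta_f(x,T)|\leq C_s\Vert f\Vert_s\,,\qquad|\beta_f(x,T)|\leq C_s(1+|T|)\Vert f\Vert_s\,.
\end{equation}
By \eqref{eq:factor} and non-degeneracy, $|D^\pm_\mu(f)|\leq C_\mu\Vert\beta_f(\cdot,1)\Vert$ on $C^\infty(H_\mu)$. So $D^\pm_\mu$ extends continuously to $W^s$, and \eqref{eq:factor} holds on $W^s\cap H_\mu$. The series $\sum_\mu f_\mu$ converges in $W^s$, so \eqref{eq:expansion} follows from \eqref{eq:trivial}. The remaining components are covered by the next lemma, which is proved in \S\S~\ref{discrete}. \qed

\begin{lemma}
\label{lemma:discrete}
If $s>5/2$ and $f\in W^s\cap\bigoplus_nE_n$, then for all $x\in SM$ and $T>0$,
$$
|I_f(x,T)|\leq C_s\Vert f\Vert_s(1+\log^+T)\,.
$$
\end{lemma}

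\section{Limit Distributions.}
\label{sec:limit}

\subsection{Two preliminary bounds.}

The operator $Q$ commutes with complex conjugation. For $\mu\leq1/4$ the functions $f^\pm_\mu$ are real, and for $\mu>1/4$ they are conjugate to each other. The same is therefore true of the cocycles $\beta^\pm_\mu$. It is also true of the numbers $D^\pm_\mu(f)$ for real $f$, by \eqref{eq:dual} applied to $f\mapsto\overline{D^\pm_\mu(\bar f)}$.

Since $|\nu|$ is bounded below for $\mu\neq1/4$, formulas \eqref{eq:eigen} and \eqref{eq:factor} give, for such $\mu$ and for $s>7/2$,
\begin{equation}
\label{eq:P}
\Vert P^\pm_\mu f_\mu\Vert_{s-1}\leq C_s\Vert f_\mu\Vert_s\,,\qquad \beta_{P^\pm_\mu f_\mu}=D^\pm_\mu(f)\,\beta^\pm_\mu\,.
\end{equation}

\begin{lemma}
\label{lemma:torus}
Let $s>7/2$ and let $f\in W^s$ be real-valued and supported on the components with $\mu>1/4$. Then the series \eqref{eq:betatheta} converges uniformly on compact sets, it equals $\beta_f$ for $\theta=0$, and for all $T>0$ and $t\in\R$,
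\begin{gather}
\label{eq:torusscaling}
\beta(f,\theta,x,Te^t)=e^{t/2}\,\beta(f,\theta+\tfrac{\upsilon t}2,g_tx,T)\,,\\
\label{eq:torusbound}
|\beta(f,\theta,x,T)|\leq C_s\Vert f\Vert_s\,T^{1/2}\,.
\end{gather}
\end{lemma}

\begin{proof}
Put $f_\theta:=\sum_\mu(e^{i\theta_\mu}P^+_\mu+e^{-i\theta_\mu}P^-_\mu)f_\mu$. By \eqref{eq:P} and orthogonality, $\Vert f_\theta\Vert_{s-1}\leq C_s\Vert f\Vert_s$, and \eqref{eq:betatheta} is the expansion \eqref{eq:expansion} of $\beta_{f_\theta}$. This proves the first two claims and, by \eqref{eq:trivial}, the bound \eqref{eq:torusbound} for $T=1$. Geodesic scaling gives \eqref{eq:torusscaling} term by term, and hence \eqref{eq:torusbound} for all $T$.
\end{proof}

\begin{lemma}
\label{lemma:normalize}
Let $A$ and $B$ be non-zero bounded real functions on $SM$ with $\Vert A-B\Vert_\infty\leq\varepsilon\Vert B\Vert$. Then $\bigl|\Vert A\Vert/\Vert B\Vert-1\bigr|\leq\varepsilon$, and the laws of $A/\Vert A\Vert$ and $B/\Vert B\Vert$ are at distance at most $4\varepsilon\Vert B\Vert_\infty/\Vert B\Vert$.
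\end{lemma}

\begin{proof}
The first claim is the triangle inequality. For the second we may assume that $\Vert B\Vert=1$ and $\varepsilon\leq1/2$. Then
$$
\Bigl|\frac A{\Vert A\Vert}-B\Bigr|=\frac{\bigl|A-B+(1-\Vert A\Vert)B\bigr|}{\Vert A\Vert}\leq2\varepsilon(1+\Vert B\Vert_\infty)\leq4\varepsilon\Vert B\Vert_\infty\,,
$$
as required.
\end{proof}

\subsection{Proof of the limit theorems: complementary series (Theorem~\ref{thm:compl}).}

Let $2\alpha$ be the least gap between distinct elements of the finite set
$$
\{\tfrac12\}\cup\{\tfrac{1+\nu}2:0<\mu<\tfrac14\}\,.
$$
For $0\leq L\leq e^t$, the difference $I_f(x,L)-\beta^{cp}_f(x,L)$ is the sum of three parts:
\begin{itemize}
\item the error $I_f-\beta_f$, which is at most $C_s\Vert f\Vert_s(1+t)$ by Theorem~\ref{thm:approximation};
\item the terms of \eqref{eq:expansion} with $\mu>1/4$, whose sum is at most $C_s\Vert f\Vert_se^{t/2}$ by \eqref{eq:torusbound};
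\item finitely many other terms of \eqref{eq:expansion}, each at most $C_s\Vert f\Vert_s(1+t)e^{(\sigma-2\alpha)t}$ by the H\"older property.
\end{itemize}
The total is at most $C_s\Vert f\Vert_se^{(\sigma-\alpha)t}$. Since $\beta^{cp}_f(x,Te^t)=e^{\sigma t}\beta^{cp}_f(g_tx,T)$, this proves \eqref{eq:supcompl}.

The claims about $N$ and $P_{cp}(f,T)$ follow from items (3)--(5) of Theorem~\ref{thm:cocycle}. Now apply Lemma~\ref{lemma:normalize} to
$$
A=e^{-\sigma t}I_f(\cdot,Te^t)\,,\qquad B=\beta^{cp}_f(g_t\,\cdot,T)\,.
$$
As $g_t$ preserves the measure, $\Vert B\Vert=N$ and $B/N$ has law $P_{cp}(f,T)$. By scaling, the ratio $\Vert B\Vert_\infty/\Vert B\Vert$ is the same as for $\beta^{cp}_f(\cdot,1)$. That function lies in the finite-dimensional span of the $\beta^-_\mu(\cdot,1)$ with $\mu<1/4$, so the ratio is bounded in terms of $M$ alone. Items (1) and (2) follow. \qed

\subsection{Proof of the limit theorems: principal series (Theorem~\ref{thm:principal}).}

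Choose $\mu$ with $D^+_\mu(f)\neq0$. By orthogonality and non-degeneracy,
$$
v_f:=\inf_\theta\Vert\beta(f,\theta,\cdot,1)\Vert\geq\min_{|z|=|D^+_\mu(f)|}\Vert z\beta^+_\mu(\cdot,1)+\bar z\beta^-_\mu(\cdot,1)\Vert>0\,.
$$
With Lemma~\ref{lemma:torus} this gives \eqref{eq:twosided}. Estimate \eqref{eq:supprincipal} is the first bound in \eqref{eq:trivial} at time $Te^t$, rewritten by means of \eqref{eq:torusscaling} with $\theta=0$.

Apply Lemma~\ref{lemma:normalize} to $A=e^{-t/2}I_f(\cdot,Te^t)$ and $B=\beta(f,\frac{\upsilon t}2,g_t\,\cdot,T)$. By \eqref{eq:twosided} we have $\Vert B\Vert_\infty/\Vert B\Vert\leq C_s\kappa$, and items (1) and (2) follow. The last sentence of the theorem, which only improves the constant, is proved in \S\S~\ref{constant}. \qed

\section{Finitely-Additive Measures on Rectifiable Arcs.}
\label{sec:arcs}

\subsection{The construction of the measures.}

Let $s>7/2$, $f\in W^s_+$ and $w:=Qf$. For a rectifiable arc $\gamma$ from $x$ to $y$, define
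\begin{equation}
\label{eq:hatbeta}
\hat\beta_f(\gamma):=\int_\gamma\bigl(f\,\hat U+(Xw)\,\hat X+(Vw)\,\hat V\bigr)-w(y)+w(x)\,.
\end{equation}
Formally this is the integral of $(f-Uw)\hat U$. On horocycle arcs it reduces to \eqref{eq:beta}. By \eqref{eq:derivatives},
\begin{equation}
\label{eq:hatbound}
\Bigl|\hat\beta_f(\gamma)-\int_\gamma f\,\hat U\Bigr|\leq C_s\Vert f\Vert_s(1+|\gamma|_X+|\gamma|_V)\,.
\end{equation}
If $f=U\phi$ with $\phi\in C^\infty(H_\mu)$, then $w=\phi$, the integrand in \eqref{eq:hatbeta} is $d\phi$, and $\hat\beta_f=0$. So $f\mapsto\hat\beta_f(\gamma)$ is continuous on $W^s_+$ and is an invariant distribution on each $H_\mu$. Setting $\hat\beta^\pm_\mu:=\hat\beta_{f^\pm_\mu}$, we get from \eqref{eq:dual}
\begin{equation}
\label{eq:hatexpansion}
\hat\beta_f=\sum_{\mu>0}\bigl(D^+_\mu(f)\hat\beta^+_\mu+D^-_\mu(f)\hat\beta^-_\mu\bigr)\,.
\end{equation}

\subsection{Proof of the main properties (Theorem~\ref{thm:arcs}).}

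Additivity is clear from \eqref{eq:hatbeta}. The approximation property follows from \eqref{eq:hatbound} and \eqref{eq:hatexpansion} with $f=\lambda_U$, since $\lambda_X$ and $\lambda_V$ are bounded.

\emph{Geodesic scaling.} Pull-back by $g_{-t}$ multiplies $\hat X$, $\hat U$, $\hat V$ by $1$, $e^t$, $e^{-t}$ respectively. With Theorem~\ref{thm:inverse} this gives $\hat\beta_f(g_{-t}\gamma)=e^t\hat\beta_{f\circ g_{-t}}(\gamma)$. We conclude as in \S\S~\ref{cocycleproof}. Note for later use that
\begin{equation}
\label{eq:principle}
\text{if $z\in\C^2$ and $A_\mu(t)z$ is bounded for $t\geq0$, then $z=0$.}
\end{equation}

\emph{Unstable horocycle invariance.} The flow $h^V$ preserves $\hat U$, because $[V,\cdot\,]$ takes values in the span of $X$ and $V$. Fix $a\in\R$. For $t\geq0$, the arcs $g_{-t}\gamma$ and $g_{-t}h^V_a\gamma=h^V_{ae^{-t}}g_{-t}\gamma$ have bounded $X$- and $V$-lengths. So \eqref{eq:hatbound} gives
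$$
\hat\beta^\pm_\mu(g_{-t}h^V_a\gamma)-\hat\beta^\pm_\mu(g_{-t}\gamma)=\int_{g_{-t}\gamma}\bigl(f^\pm_\mu\circ h^V_{ae^{-t}}-f^\pm_\mu\bigr)\,\hat U+O(1)\,.
$$
The integral is bounded, since the integrand is $O(e^{-t})$ and $|g_{-t}\gamma|_U=e^t|\gamma|_U$. Now apply \eqref{eq:principle} to $z=\hat\beta_\mu(h^V_a\gamma)-\hat\beta_\mu(\gamma)$.

\emph{H\"older property.} By \eqref{eq:hatbound},
\begin{equation}
\label{eq:crude}
|\hat\beta^\pm_\mu(\gamma)|\leq C^\pm_\mu(1+|\gamma|_X+|\gamma|_U+|\gamma|_V)\,.
\end{equation}
For $s>9/2$ one can take $C^\pm_\mu=C_s/\Vert D^\pm_\mu\Vert_{-s}$. For $\mu\neq1/4$ this follows by applying \eqref{eq:hatbound}, with $s-1$ in place of $s$, to $\hat\beta_{P^\pm_\mu f_\mu}=D^\pm_\mu(f)\hat\beta^\pm_\mu$ and using \eqref{eq:P}. The finitely many components with $\mu=1/4$ only affect $C_s$.

If $|\gamma|_U=0$, then $\hat\beta_\mu(g_{-t}\gamma)$ is bounded for $t\geq0$ by \eqref{eq:crude}, and $\hat\beta_\mu(\gamma)=0$ by \eqref{eq:principle}. Otherwise let $t:=\log|\gamma|_U$ and $\gamma':=g_t\gamma$. Then
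$$
|\gamma'|_X=|\gamma|_X\,,\qquad|\gamma'|_U=1\,,\qquad|\gamma'|_V=|\gamma|_U|\gamma|_V\,.
$$
Since $\hat\beta_\mu(\gamma)=A_\mu(t)\hat\beta_\mu(\gamma')$, the claim follows from \eqref{eq:crude} applied to $\gamma'$. \qed

\begin{remark}
By \eqref{eq:principle}, geodesic scaling and approximation determine $\hat\beta_\mu$ once the basis $D^\pm_\mu$ is fixed. Our measures and cocycles are therefore those of \cite{BF}.
\end{remark}

\section{Proofs of Technical Lemmas.}
\label{sec:technical}

\subsection{Invariant distributions (Lemma~\ref{lemma:invdist}).}
\label{invdist}

The operators $\eta_\pm:=X\pm iY$ satisfy
$$
[\Theta,\eta_\pm]=\pm i\eta_\pm\,,\qquad\eta_\pm^*=-\eta_\mp\,,\qquad\eta_\mp\eta_\pm=-\square+\Theta^2\pm i\Theta\,.
$$
Put $\rho:=(1+\nu)/2$, so that $\rho(1-\rho)=\mu$ and $\rho\notin\Z$. Define $e_0:=u_\mu$ and $e_{\pm(n+1)}:=\eta_\pm e_{\pm n}/(\rho+n)$ for $n\geq0$. The relations above give
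$$
\Theta e_n=in\,e_n\,,\qquad\eta_\pm e_n=(\rho\pm n)\,e_{n\pm1}\qquad(n\in\Z)\,,
$$
and, for $n\geq0$,
$$
\Vert e_{\pm(n+1)}\Vert^2=\frac{\mu+n^2+n}{|\rho+n|^2}\,\Vert e_{\pm n}\Vert^2\,.
$$
The last fraction is positive and is $1+O(1/n)$. So $\{e_n\}$ is an orthogonal basis of $H_\mu$, and $\Vert e_n\Vert^{-1}$ grows at most polynomially. It follows that the expansion $\sum c_ne_n$ of a smooth function, which converges in $C^\infty$, has rapidly decreasing coefficients. Every sequence $d_n$ of polynomial growth thus defines a continuous functional with $D(e_n)=d_n$.

Since $U=\Theta+(\eta_+-\eta_-)/2i$, a continuous functional $D$ is invariant if and only if the numbers $d_n=D(e_n)$ satisfy
$$
(n+\rho)(d_{n+1}-d_n)=(n-\rho)(d_n-d_{n-1})\,,\qquad n\in\Z\,.
$$
Each pair $(d_0,d_1)$ determines exactly one solution. It has polynomial growth, because $(n-\rho)/(n+\rho)=1+O(1/|n|)$. Finally, the equation for $n=0$ gives $d_{-1}=d_1$, so that $(D(u_\mu),D(Xu_\mu))=(d_0,\rho d_1)$. \qed

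\subsection{The discrete series (Lemma~\ref{lemma:discrete}).}
\label{discrete}

First let $f\in E_n$ be smooth, and put $\phi:=(n-X)f$. Fix $x$ and write $J_\psi(t):=I_\psi(g_{-t}x,e^t)$. By \eqref{eq:Iscaling} we have $J_\psi'=J_{(1-X)\psi}$. By \eqref{eq:casimir} we have $(1-n-X)\phi=-UVf$. Therefore
$$
J_\phi'-nJ_\phi=-J_{UVf}\,,\qquad J_f'+(n-1)J_f=J_\phi\,.
$$
Here $|J_{UVf}|\leq c:=2\Vert Vf\Vert_\infty$, and $J_\phi(t)=o(e^t)$ as $t\to+\infty$ by unique ergodicity. Integrating the first equation from $+\infty$ gives $|J_\phi|\leq c/n$.

Now $|J_f(t)|\leq e^t\Vert f\Vert_\infty$. For $n\geq2$, integrating the second equation from $-\infty$ gives $|J_f|\leq c/(n^2-n)$. For $n=1$, integrating it from $0$ gives $|J_f(t)|\leq\Vert f\Vert_\infty+c\max(t,0)$.

These bounds hold for every $x$, and $c+\Vert f\Vert_\infty\leq C_s\Vert f\Vert_s$. By density they hold on $W^s\cap E_n$. Summing over $n$ proves the lemma. \qed

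\subsection{The constant for the principal series.}
\label{constant}

Let $f$ be as in Theorem~\ref{thm:principal}, with $s>9/2$ and $\Vert f\Vert_s=1$. Put
$$
L=Te^t\,,\qquad A=I_f(\cdot,L)\,,\qquad B=\beta_f(\cdot,L)\,,\qquad b=\Vert B\Vert=e^{t/2}N\,.
$$
We must show that the laws of $A/\Vert A\Vert$ and $B/b$ are at distance $O(1/b)$, with constants depending only on $s$ and $M$. We may assume that $b$ is large. With $w=Qf$, the error $R:=A-B=w\circ h_L-w$ is $O(1)$.

Let $\phi=k_\tau(\square)Vf$, $\tau\geq0$. By \eqref{eq:trivial} and \eqref{eq:torusbound}, $|I_\phi(\cdot,\ell)|\leq C_s\Vert\phi\Vert_{s-1}\ell^{1/2}$ for $\ell\geq1$. By \eqref{eq:Iscaling}, the same bound holds for $I_{\phi\circ g_{-\tau}}$. Integrating in $\tau$ with the help of \eqref{eq:kernel}, we find that $I_w(\cdot,b)$, and hence $I_R(\cdot,b)$, is $O(b^{1/2})$.

On the other hand, $B\circ h_\tau-B=O(b^{1/2})$ for $0\leq\tau\leq b$, by \eqref{eq:swap} and \eqref{eq:torusbound}. Therefore
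$$
\langle R,B\rangle=\frac1b\int_0^b\langle R\circ h_\tau,B\circ h_\tau\rangle\,d\tau=\frac1b\langle I_R(\cdot,b),B\rangle+O(b^{1/2})=O(b^{1/2})\,.
$$
Thus $\Vert A\Vert^2=b^2+O(b^{1/2})$, which gives
$$
\Bigl|\frac A{\Vert A\Vert}-\frac Bb\Bigr|\leq C_s\bigl(b^{-1}+b^{-5/2}|B|\bigr)\,.
$$
By Chebyshev's inequality, $|B|\leq b^{3/2}$ outside a set of measure at most $1/b$. The two laws are therefore at distance $O(1/b)$. \qed

\begin{thebibliography}{99}

\bibitem{AST} R.~M.~Asherova, Yu.~F.~Smirnov and V.~N.~Tolstoy, Description of a class of projection operators for semisimple complex Lie algebras, \emph{Math. Notes} \textbf{26} (1979), 499--504.

\bibitem{Ba} V.~Bargmann, Irreducible unitary representations of the Lorentz group, \emph{Ann. of Math.} \textbf{48} (1947), 568--640.

\bibitem{BF} A.~Bufetov and G.~Forni, Limit theorems for horocycle flows, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{47} (2014), 851--903. Statements are numbered as in arXiv:1104.4502 (April 2011).

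\bibitem{Bu} M.~Burger, Horocycle flow on geometrically finite surfaces, \emph{Duke Math. J.} \textbf{61} (1990), 779--803.

\bibitem{CR} E.~Corso and D.~Ravotti, Large hyperbolic circles, arXiv:2208.07771.

\bibitem{Ed} S.~C.~Edwards, On the rate of equidistribution of expanding translates of horospheres in $\Gamma\backslash G$, \emph{Comment. Math. Helv.} \textbf{96} (2021), 275--337.

\bibitem{FF} L.~Flaminio and G.~Forni, Invariant distributions and time averages for horocycle flows, \emph{Duke Math. J.} \textbf{119} (2003), 465--526.

\bibitem{Fu} H.~Furstenberg, The unique ergodicity of the horocycle flow, in \emph{Recent Advances in Topological Dynamics}, Lecture Notes in Math. \textbf{318}, Springer, 1973, 95--115.

\bibitem{GGP} I.~M.~Gelfand, M.~I.~Graev and I.~I.~Piatetski-Shapiro, \emph{Representation Theory and Automorphic Functions}, Saunders, 1969.

\bibitem{Pa} O.~S.~Parasyuk, Flows of horocycles on surfaces of constant negative curvature, \emph{Uspekhi Mat. Nauk} \textbf{8} (1953), no.~3, 125--126.

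\bibitem{Rat} M.~Ratner, The rate of mixing for geodesic and horocycle flows, \emph{Ergodic Theory Dynam. Systems} \textbf{7} (1987), 267--288.

\bibitem{Rav1} D.~Ravotti, Asymptotics and limit theorems for horocycle ergodic integrals \`a la Ratner (with an appendix by E.~Corso), \emph{J. \'Ec. polytech. Math.} \textbf{10} (2023), 305--334.

\bibitem{Rav2} D.~Ravotti, Mixing asymptotics for time-changes of horocycle flows, arXiv:2512.01488.

\bibitem{St} A.~Str\"ombergsson, On the deviation of ergodic averages for horocycle flows, \emph{J. Mod. Dyn.} \textbf{7} (2013), 291--328.

\end{thebibliography}

\end{document}
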